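# Sturm's oscillation theorem for arbitrary Jacobi operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Sturm theorem of Gorbachev, Ivanov and Tikhonov bounds the number of sign changes of a linear combination of eigenvectors of a finite Jacobi matrix. We extend it to every self-adjoint Jacobi operator, bounded or not, with spectrum of any type. If a vector in the domain has its spectrum in $(\alpha,\beta)$, then for arbitrarily large $N$ its number of sign changes on $[0,N]$ lies between the numbers of zeros of the $N$-th orthogonal polynomial above $\beta$ and above $\alpha$. For bounded operators satisfying a growth condition at one point, the bounds hold for all $N$ up to $o(N)$. This gives a Logan–Eremenko–Novikov theorem for general orthogonal expansions. The growth condition is sharp, and the conclusion fails for an operator of period two.

## 1. Introduction

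### Setting

Let $I=\{0,\dots,q\}$ or $I=\{0,1,2,\dots\}$, and let $a_n>0$, $b_n\in\mathbb R$. Let $J$ be a self-adjoint operator in $\ell^2(I)$ whose domain $D(J)$ contains the finitely supported sequences and which acts by
$$(Jf)_n=a_{n-1}f_{n-1}+b_nf_n+a_nf_{n+1}.$$
Here $a_{-1}=1$ and $f_{-1}=0$. For finite $I$ we also put $a_q=1$ and $f_{q+1}=0$. In the limit circle case, any self-adjoint extension is allowed.

Let $\mu$ be the spectral measure of $(1,0,0,\dots)$, and let $p_n$ be its orthonormal polynomials. The map $f\mapsto\hat f=\sum f_np_n$ is unitary onto $L^2(\mu)$ and turns $J$ into multiplication by $x$ [14]. The *spectrum* $\operatorname{sp}f$ is the support of $|\hat f|^2\mu$. Vectors $f$ are always real.

Let $J_N$ be the upper left $N\times N$ block of $J$. Its eigenvalues are the zeros of $p_N$. Let $\nu_N(x)$ and $\bar\nu_N(x)$ be the numbers of these eigenvalues in $(x,\infty)$ and in $[x,\infty)$.

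Let $S^-(f,N)$ and $S^+(f,N)$ be the least and greatest numbers of sign changes in $f_0,\dots,f_N$ when zero entries are given arbitrary signs. If there are no zero entries we write $S(f,N)$.

### Previous results

For finite $I$, let $\psi_1,\dots,\psi_{q+1}$ be the eigenvectors of $J$, with eigenvalues $\lambda_1>\dots>\lambda_{q+1}$. Gorbachev, Ivanov and Tikhonov [9, Theorem 1.11] proved that every nonzero $f=\sum_{k=m}^nc_k\psi_k$ satisfies
$$m-1\le S^-(f,q)\le S^+(f,q)\le n-1. \tag{1}$$
Their count of generalized zeros lies between $S^-$ and $S^+$. Their weighted nonsymmetric problem reduces to ours by a positive diagonal conjugation. For oscillatory matrices, (1) is due to Gantmacher and Krein [6]. See [3] for the theorem of Sturm and Liouville, [2] for compact metric graphs, and [10, 13] for quantitative versions on an interval or a circle.

For infinite Jacobi matrices, oscillation theory counts the nodes of one solution, or of the Wronskian of two solutions [14]. For superpositions over a continuous spectrum, the best results I know concern the Fourier transform. Eremenko and Novikov [5] proved Logan's conjecture: under a mild growth condition, a nonzero real function with spectral gap $(-a,a)$ has sign changes of lower density at least $a/\pi$. Their paper also surveys averaged bounds of Levin and of Ostrovskii and Ulanovskii. An extension is given in [11].

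An infinite version of (1) does not follow by taking limits. Truncating $f$ destroys its spectral gap, and the sign changes of approximating vectors can escape to infinity.

### New results

"For arbitrarily large $N$" means that for every $L\in I$ there is such an $N\in I$ with $N\ge L$.

**Theorem 1.** *Let $0\ne f\in D(J)$, and fix either sign $\pm$.*

*(a) If $\operatorname{sp}f\subset(\alpha,\beta)$, where $-\infty\le\alpha<\beta\le\infty$, then for arbitrarily large $N$*
$$\nu_N(\beta)\le S^\pm(f,N)\le\nu_N(\alpha).$$

*(b) If $\operatorname{sp}f\subset[\alpha,\beta]$, the same holds with the bounds $\nu_N(\beta)-1$ and $\nu_N(\alpha)+1$.*

For finite $I$ the assertion concerns $N=q$. Take $\beta$ just above $\lambda_m$ and $\alpha$ just below $\lambda_n$. By strict interlacing, (a) is then exactly (1). Thus Theorem 1 removes the finiteness assumption from (1), with no condition on the coefficients or the spectral type. I do not know whether the loss of $1$ in (b) is ever necessary.

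To obtain bounds for all $N$, put
$$\Gamma_E(\rho)=\limsup_{n\to\infty}\frac1n\log^+\max_{|z-E|\le\rho}|p_n(z)|.$$
Call $E\in\operatorname{sp}f$ an *edge* if it is an endpoint of an open interval disjoint from $\operatorname{sp}f$.

**Theorem 2.** *Let $I$ be infinite, $J$ bounded, $0\neq f\in\ell^2$ and $\operatorname{sp}f\subset(\alpha,\beta)$. Suppose that at some edge $E$ of $\operatorname{sp}f$*
$$\liminf_{\rho\to0}\Gamma_E(\rho)/\sqrt\rho=0. \tag{2}$$
*Then, as $N\to\infty$,*
$$\nu_N(\beta)-o(N)\le S^-(f,N)\le S^+(f,N)\le\nu_N(\alpha)+o(N).$$
*Condition (2) holds whenever $\mu'>0$ almost everywhere near $E$.*

**Corollary 3.** *Let $\mu$ be a probability measure on $[-1,1]$ with $\mu'>0$ almost everywhere. Let $0\ne F\in L^2(\mu)$ be real and vanish outside $[\cos\xi_2,\cos\xi_1]$, where $0\le\xi_1\le\xi_2\le\pi$. Then the coefficients $f_n=\int Fp_n\,d\mu$ satisfy*
$$\frac{\xi_1}\pi\le\liminf_{N\to\infty}\frac{S^-(f,N)}N\le\limsup_{N\to\infty}\frac{S^+(f,N)}N\le\frac{\xi_2}\pi .$$

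For Chebyshev weights this is the $\ell^2$ sequence form of the Logan–Eremenko–Novikov theorem. Here the weight is arbitrary and a singular part is allowed.

**Theorem 4.** *Let $I$ be infinite, $a_n=1$ and $b_n=(-1)^{n+1}V$, with any $V>0$. Then $\nu_N(0)=\lfloor N/2\rfloor$, and $\Gamma_E(\rho)=O(\sqrt\rho)$ at every point of the spectrum of $J$. Nevertheless, for a residual set of $f$ in the spectral subspace of $(-\infty,-V]$,*
$$\liminf_{N\to\infty}S^+(f,N)/N<1/2 .$$

So Theorem 1 does not hold for all large $N$, even with an error $o(N)$. Also, (2) cannot be replaced by $\Gamma_E(\rho)=O(\sqrt\rho)$.

### Method

Heat flow goes back to Sturm and is also used in [5]. Division by a reference solution is Liouville's device, used in [9]. Counting nodes of Wronskians comes from [1, 7]. The new tool is an index which composes maps of the line at these nodes instead of adding signs. It is in the spirit of the braid refinements of the zero number in [8]. Its sign is unaffected by small oscillations entering through the right boundary, however many there are.

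We use one symmetry throughout. Put $f^\sharp_n=(-1)^nf_n$, and let $J^\sharp$ be defined by $J^\sharp f^\sharp=-(Jf)^\sharp$. It has coefficients $a_n,-b_n$, and
$$\operatorname{sp}f^\sharp=-\operatorname{sp}f,\qquad S^-(f^\sharp,N)=N-S^+(f,N),\qquad\bar\nu^\sharp_N(-\alpha)=N-\nu_N(\alpha). \tag{3}$$
Condition (2) is preserved, with $-E$ in place of $E$. Hence lower bounds for $S^-$ in terms of $\bar\nu_N$ give upper bounds for $S^+$ in terms of $\nu_N$.

## 2. A monotone index

Write $[x,y]_n=a_n(x_ny_{n+1}-x_{n+1}y_n)$. Fix $E\in\mathbb R$. For $\kappa>0$, define $\theta=\theta^\kappa$ by
$$\theta_{-1}=-\kappa,\qquad\theta_0=1,\qquad a_{n-1}\theta_{n-1}+b_n\theta_n+a_n\theta_{n+1}=E\theta_n\quad(n\in I).$$
The Wronskian of two solutions is constant, so
$$[\theta^{\kappa_1},\theta^{\kappa_2}]_n=\kappa_2-\kappa_1. \tag{4}$$
In particular, each entry of $\theta^\kappa$ vanishes for at most one $\kappa$. We use only those $\kappa$ for which no entry vanishes.

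Fix $M\in I$. Let $u_0(t),\dots,u_{M+1}(t)$ be real analytic for $t>0$, let $u_{-1}=0$, and suppose that
$$\dot u_n=a_{n-1}u_{n-1}+(b_n-E)u_n+a_nu_{n+1}\qquad(0\le n\le M). \tag{5}$$
Put $v_n=u_n/\theta_n$ and $W_n=[\theta,u]_n$. Direct computation gives
$$W_{-1}=-\kappa v_0,\qquad W_n=a_n\theta_n\theta_{n+1}(v_{n+1}-v_n),\qquad\theta_n^2\dot v_n=W_n-W_{n-1}. \tag{6}$$

Call signs $\varepsilon_{-1},\dots,\varepsilon_M\in\{\pm1\}$ *admissible at time $t$* if $\varepsilon_nW_n(t)\ge0$ for all $n$. Given such signs, put
$$\sigma_n=\frac{\varepsilon_n-\varepsilon_{n-1}}2\in\{-1,0,1\},\qquad D_n=\sum_{k=0}^n\sigma_k\operatorname{sgn}v_k .$$

**Lemma 5.** *If none of $u_0,\dots,u_n$ vanishes, then $D_n\ge S(\theta,n)-S(u,n)$.*

*Proof.* Let $\tau_k=\operatorname{sgn}v_k$. By (6), $\varepsilon_{-1}=-\tau_0$. Summation by parts gives
$$D_n=\frac{1+\varepsilon_n\tau_n}2-\sum_{k=0}^{n-1}\varepsilon_k\frac{\tau_{k+1}-\tau_k}2 .$$
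The $k$-th summand vanishes unless exactly one of $u,\theta$ changes sign between $k$ and $k+1$. In that case (6) shows that it equals $\operatorname{sgn}(\theta_k\theta_{k+1})$. This is $+1$ if $u$ changes sign and $-1$ if $\theta$ does. The sum is therefore $S(u,n)-S(\theta,n)$. ∎

Define an increasing homeomorphism of $\mathbb R$ by
$$h(y)=y+\min\{1,\max\{y,0\}\}.$$
It fixes $0$ and so preserves signs. It satisfies $y\le h(y)\le y+1$, with $h(y)=y+1$ for $y\ge1$. For $c\ge0$ and $v\in\mathbb R$, define a map $G_c(v):\mathbb R\to\mathbb R$ by
$$G_c(v)(y)=\begin{cases}h^{\operatorname{sgn}v}(y),&|v|\le c,\\ y+\operatorname{sgn}v,&|v|>c.\end{cases}$$
Powers denote composition, so $G_c(0)$ is the identity. Since
$$y-1\le h^{-1}(y)\le y\le h(y)\le y+1,$$
the number $G_c(v)(y)$ is nondecreasing in both $v$ and $y$. Also $G_c(\sigma v)=G_c(v)^\sigma$ for $\sigma\in\{-1,0,1\}$.

Given thresholds $c_0,\dots,c_M\ge0$ and admissible signs, define
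$$Y_{-1}=0,\qquad Y_n=G_{c_n}(\sigma_nv_n)(Y_{n-1})\quad(0\le n\le M).$$

**Lemma 6.** *Let $0<t'<t''$. Suppose that for every $t\in[t',t'']$:*

*(i) if $0\le n<M$ and $W_n(t)=0$, then $c_n=c_{n+1}$;*

*(ii) if $W_M(t)=0$, then $|v_M(t)|\le c_M$.*

*Then $\operatorname{sgn}Y_M(t)$ is independent of the choice of admissible signs and is nondecreasing on $[t',t'']$.*

*Proof.* Fix $t$ and change one sign $\varepsilon_n$ for which $W_n(t)=0$. There are three cases.

- If $n=-1$, then $v_0=0$, and the first map is the identity for either choice.
- If $0\le n<M$, then $v_n=v_{n+1}$ and $c_n=c_{n+1}$. The two affected maps compose to $G_{c_n}(v_n)^{\sigma_n+\sigma_{n+1}}$. The exponent does not involve $\varepsilon_n$.
- If $n=M$, then by (ii) the last map is a power of $h$ for either choice. So $\operatorname{sgn}Y_M=\operatorname{sgn}Y_{M-1}$.

This proves independence.

By analyticity, $[t',t'']$ splits into finitely many closed intervals, on each of which a single choice of signs is admissible throughout. On such an interval, (6) gives $\sigma_n\dot v_n\ge0$. By induction on $n$, each $Y_n$ is nondecreasing there. Independence at the common endpoints completes the proof. ∎

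## 3. Proof of Theorem 1

Let $\Pi$ be the projection onto the coordinate $0$. Let $\nu_N^\kappa$ be the number of eigenvalues of $J_N-\kappa\Pi$ in $[E,\infty)$. It is nonincreasing in $\kappa$. We have
$$a_0\cdots a_{n-1}\theta_n^\kappa=\det(E-J_n+\kappa\Pi).$$
So for zero-free $\theta^\kappa$, Jacobi's signature rule gives
$$S(\theta^\kappa,N)=\nu_N^\kappa. \tag{7}$$

**Proposition 7.** *Let $0\ne f\in D(J)$, $\operatorname{sp}f\subset(-\infty,E]$ and $\kappa_0>0$. Then $S^-(f,N)\ge\nu_N^{\kappa_0}$ for arbitrarily large $N$.*

*Proof.* Suppose that, for some $L\in I$,
$$S^-(f,n)<\nu_n^{\kappa_0}\qquad\text{for all }n\in I,\ n\ge L. \tag{8}$$

**Step 1: we may assume $f_L\ne0$.** If $f_n\ne0$ for some $n\ge L$, replace $L$ by $n$. Otherwise the last nonzero entry of $f$ has index $d<L$. Replace $f$ by $(J+C)f$ with $C$ large. Nonzero entries keep their signs. A zero entry either stays zero or takes the sign of a nonzero neighbour. So $S^-(f,n)$ is unchanged for $n\ge L$. The spectral assumption is preserved, and $d$ increases by one. Repeat until $d=L$.

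**Step 2: choice of the threshold.** Put $u(t)=e^{t(J-E)}f$, that is,
$$u_n(t)=\int e^{t(x-E)}\hat f(x)p_n(x)\,d\mu(x).$$
These functions are continuous for $t\ge0$, analytic for $t>0$, and satisfy (5) for every $M$.

By (4) and Step 1, $[\theta^\kappa,f]_L$ vanishes for at most one $\kappa$. Choose distinct $\kappa_1,\kappa_2\in(0,\kappa_0)$ for which it is nonzero and $\theta^\kappa$ is zero-free. Conditions (A)–(C) below will hold for both $\theta=\theta^{\kappa_1}$ and $\theta=\theta^{\kappa_2}$.

Choose $t_0>0$ so that each of $u_0,\dots,u_L$ is either identically zero or nonzero at $t_0$, and so small that

**(A)** $W_L(t)\ne0$ for $0\le t\le t_0$.

Suppose $u_n\equiv0$ for some $0\le n\le L$. Then $n<L$. Moreover $u_{n+1}\not\equiv0$, since otherwise (5) would force $u_L\equiv0$. Hence $W_{n-1}=W_n=a_n\theta_nu_{n+1}$ is nonzero at $t_0$. It follows that there is $c>0$ such that

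**(B)** for each $0\le n\le L$, either $|v_n(t_0)|>c$ or $W_{n-1}(t_0)W_n(t_0)>0$.

**Step 3: choice of the right boundary and the final time.** We claim that there is $M\in I$, $M\ge L$, with
$$\sup_{s,t\ge0}|[u(s),u(t)]_M|<c^2|\kappa_1-\kappa_2|. \tag{9}$$
For finite $I$ take $M=q$, where the left side is zero. For infinite $I$, Green's formula and the symmetry of $J$ give
$$[x,y]_M=-\sum_{n>M}\big(x_n(Jy)_n-y_n(Jx)_n\big)$$
for real $x,y\in D(J)$. By dominated convergence, the curves $u(t)$ and $Ju(t)$ are continuous in $\ell^2$ on $[0,\infty)$ and converge as $t\to\infty$. Their ranges are therefore relatively compact, so their tails tend to zero uniformly. This proves (9).

The limit $u(\infty)$ is the projection of $f$ onto $\ker(J-E)$. If it is zero, every $v_n(t)$ tends to $0$. Otherwise it is an eigenvector, and every $W_n(t)$ tends to the same number $-\kappa u_0(\infty)\ne0$. So there is $T>t_0$ such that

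**(C)** either $|v_n(T)|<c$ for all $0\le n\le M$, or $W_{-1}(T),\dots,W_M(T)$ are nonzero and have the same sign.

From (9) we retain only

**(D)** $|[u(s),u(t)]_M|<c^2|\kappa_1-\kappa_2|$ for $s,t\in[0,T]$.

**Step 4: removing zero entries.** Define $w\in\mathbb R^{M+1}$ as follows. If $f_n\ne0$, put $w_n=0$. If $f_n=0$, let $w_n$ be the sign of the preceding nonzero entry of $f$, or of the first nonzero entry if none precedes it.

Add $\eta e^{t(J_{M+1}-E)}w$ to $(u_0,\dots,u_M)$, leaving $u_{M+1}$ unchanged, and call the result $u$ again. Equation (5) still holds. For small $\eta>0$, conditions (A)–(D) persist by compactness.

Now $u_0(0),\dots,u_M(0)$ are nonzero, and $S(u(0),n)=S^-(f,n)$ for $n\le M$. Choose $t_1\in(0,t_0)$ at which these entries still have their initial signs. By Lemma 5, (7) and (8), for either choice of $\theta$,
$$D_n(t_1)\ge1\qquad(L\le n\le M). \tag{10}$$

**Step 5: choice of the reference solution.** At least one of $\theta^{\kappa_1},\theta^{\kappa_2}$ has the property
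$$t\in[0,T],\ \ W_M(t)=0\quad\Longrightarrow\quad|v_M(t)|\le c. \tag{11}$$
Indeed, otherwise there are $s_i\in[0,T]$ and numbers $z_i$ with $|z_i|>c$ such that
$$(u_M(s_i),u_{M+1}(s_i))=z_i(\theta_M^{\kappa_i},\theta_{M+1}^{\kappa_i})\qquad(i=1,2).$$
By (4), $|[u(s_1),u(s_2)]_M|>c^2|\kappa_1-\kappa_2|$, contrary to (D). Fix a $\theta$ satisfying (11).

**Step 6: the contradiction.** First use the thresholds $c_n=0$ for $n\le L$ and $c_n=c$ for $n>L$.

We claim that $Y_n=D_n$ at time $t_1$ for all $n\le M$. For $n\le L$ this holds because all the maps are translations. For $n>L$ it follows by induction. Both $D_{n-1}$ and $D_n$ are at least $1$ by (10), while $h(y)=y+1$ for $y\ge1$ and $h^{-1}(y)=y-1$ for $y\ge2$. In particular, $Y_M(t_1)>0$.

By (A) and (11), Lemma 6 applies on $[t_1,t_0]$. (If $M=L$, its hypothesis (ii) is vacuous by (A).) Hence $Y_M(t_0)>0$.

Now set all thresholds equal to $c$. By (B), for each $n\le L$ either $|v_n(t_0)|>c$ or $\sigma_n=0$. So $Y_M(t_0)$ does not change. By (11), Lemma 6 applies on $[t_0,T]$ and gives $Y_M(T)>0$.

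However, by (C), every map occurring at time $T$ is a power of $h$. Since $h(0)=0$, we get $Y_M(T)=0$, a contradiction. ∎

*Proof of Theorem 1.* Bounds with an infinite endpoint are trivial.

In (a), take $E=\max\operatorname{sp}f<\beta$ and $\kappa_0=\beta-E$. Since $J_N-\kappa_0\Pi\ge J_N-\kappa_0$, we have $\nu_N^{\kappa_0}\ge\bar\nu_N(\beta)$. In (b), take $E=\beta$ and any $\kappa_0>0$. Since $\Pi$ has rank one, $\nu_N^{\kappa_0}\ge\bar\nu_N(\beta)-1$.

Proposition 7 now gives the lower bound for $S^-$ for arbitrarily large $N$. By (3), the upper bound for $S^+$ also holds for arbitrarily large $N$. For finite $I$ we are done.

For infinite $I$ we must find common values of $N$. Let $x_N$ be $S^\pm(f,N)$ minus the stated lower bound. Both terms have increments in $\{0,1\}$, so $|x_{N+1}-x_N|\le1$. If $x_N\ge0$ for all large $N$, take the values of $N$ at which the upper bound holds. Otherwise $x_N=0$ infinitely often, and both bounds hold at those $N$. ∎

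## 4. Proof of Theorem 2 and Corollary 3

By scaling, assume $\|J\|\le1/4$ and $\|f\|=1$. We use two standard facts.

**(F1)** *A tridiagonal matrix with nonnegative entries that is strictly diagonally dominant by rows does not increase $S^-$.*

Indeed, Gaussian elimination factors it into two nonnegative bidiagonal matrices with positive diagonals. These act by positive scalings and by adding a nonnegative multiple of an entry to a neighbour. Neither operation increases $S^-$.

**(F2)** *If $\deg P\le d$ and $X\subset[0,1]$ has measure $|X|>0$, then every coefficient of $P$ has modulus at most $(24/|X|)^d\sup_X|P|$.*

Indeed, the Remez inequality [4] gives $\max_{[0,1]}|P|\le(4/|X|)^d\sup_X|P|$. The Bernstein–Walsh inequality gives $\max_{|z|=1}|P|\le6^d\max_{[0,1]}|P|$. Now apply Cauchy's estimate.

The next lemma is a variant of the Hadamard–Ostrowski overconvergence argument. It is the only place where (2) is used.

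**Lemma 8.** *For every $\tau\in(0,1)$ and all large $n$,*
$$a_n\max\big\{|(J^jf)_l|:\ 0\le j\le\tau n,\ l\in\{n,n+1\}\big\}\ge e^{-\tau n}.$$

*Proof.* Suppose this fails along a sequence of values of $n$. All limits below are taken along that sequence, and $l$ denotes $n$ or $n+1$.

Put
$$R_l(z)=\int\frac{\hat f(x)p_l(x)}{z-x}\,d\mu(x),\qquad z\in\Omega=\mathbb C\setminus\operatorname{sp}f .$$
The domain $\Omega$ is connected, and $|R_l(z)|\le1/\operatorname{dist}(z,\operatorname{sp}f)$. For $|z|\ge1$, the expansion $R_l=\sum_j(J^jf)_lz^{-j-1}$ gives
$$a_n|R_l(z)|\le(\tau n+3)e^{-\tau n}.$$
By the two-constants theorem, $a_nR_l$ is exponentially small on every compact subset of $\Omega$.

By (3) we may assume that $(E,E+4r^2)$ is disjoint from $\operatorname{sp}f$ for some $r>0$. The functions $a_nR_l(E+w^2)$ are holomorphic and locally uniformly bounded in the disc $|w-r|<r$. They are $O(e^{-cn})$ on $|w-r|\le r/2$, for some $c>0$. Apply the three-circles theorem and let the outer radius tend to $r$. This yields
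$$\limsup\frac1n\log\max_{|w-r|\le s}a_n|R_l(E+w^2)|\le-c\log\frac rs\qquad(r/2\le s<r).$$
If $|w|=\sqrt\rho\le r/2$ and $|\arg w|\le\pi/3$, then $|w-r|^2\le r^2(1-\sqrt\rho/(2r))$. So on the arc $|z-E|=\rho$, $|\arg(z-E)|\le2\pi/3$, we have uniformly
$$a_n|R_l(z)|\le\exp\big(-c_1n\sqrt\rho+o(n)\big),\qquad c_1=c/(4r). \tag{12}$$

Let $F_n=\sum_{k\le n}f_kp_k$. Since $(z-J)R(z)=f$, Green's formula gives
$$F_n=a_n(p_{n+1}R_n-p_nR_{n+1}).$$
On the whole circle $|z-E|=\rho$, the bound $|F_n|\le\sum_{k\le n}|p_k|$ gives $\frac1n\log|F_n|\le\Gamma_E(\rho)+o(1)$. On the arc, (12) improves this bound by $c_1\sqrt\rho$. The arc has harmonic measure at least $2/9$ at each point of $|z-E|\le\rho/2$. By subharmonicity,
$$\limsup\frac1n\log\max_{|z-E|\le\rho/2}|F_n|\le\Gamma_E(\rho)-\tfrac29c_1\sqrt\rho .$$
By (2), the right side is negative for some small $\rho$. Then $F_n\to0$ uniformly near $E$. But $F_n\to\hat f$ in $L^2(\mu)$, which contradicts $E\in\operatorname{sp}f$. ∎

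*Proof of Theorem 2.* By (3), it suffices to prove $S^-(f,N)\ge\bar\nu_N(\beta)-o(N)$. We may assume $\beta\le1/4$. Let $E_+=\max\operatorname{sp}f<\beta$.

There are $C,\gamma>0$ and real polynomials $Q_k$ of degree at most $k$ with
$$|Q_k-1|\le Ce^{-2\gamma k}\ \text{ on }[-\tfrac14,E_+],\qquad|Q_k|\le Ce^{-2\gamma k}\ \text{ on }[\beta,\tfrac14]. \tag{13}$$
For example, take the Bernstein polynomials of a step function with its jump in $(E_+,\beta)$.

Fix $\epsilon\in(0,1)$. Choose $0<\tau<\min\{\epsilon,\gamma\epsilon\}$ such that $24e^{1-\gamma\epsilon/\tau}<\epsilon$. For large $N$ put
$$k=\lfloor\epsilon N\rfloor,\qquad d=\lfloor\tau N\rfloor,\qquad H=J_{N+1}.$$
A superscript $N$ denotes restriction to $\{0,\dots,N\}$. By tridiagonality, for every polynomial $P$,
$$(P(H)x^N)_n=(P(J)x)_n\qquad(n\le N-\deg P). \tag{14}$$

**Step 1: smoothing.** For $t\in[0,1]$, let $g(t)=(1+tH)^df^N$. By (F1), $S^-(g(t),N)\le S^-(f,N)$. Call $n$ *good for $t$* if $n\le N-k$ and
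$$a_n\max\{|g_n(t)|,|g_{n+1}(t)|\}\ge e^{-\gamma k}.$$

Let $n_0\le n\le N-k$, where $n_0=n_0(\tau)$ comes from Lemma 8. By that lemma and (14), one of the polynomials $a_ng_n(t)$, $a_ng_{n+1}(t)$ has a coefficient of modulus at least $e^{-\tau N}$. By (F2), for large $N$ the set of $t$ for which $n$ is not good has measure at most
$$24\exp\big((\tau N-\gamma k)/d\big)<\epsilon .$$
Averaging over $t$, we find a $t$ for which at most $n_0+k+\epsilon(N+1)\le3\epsilon N$ indices in $[0,N]$ are not good. Fix this $t$ and write $g=g(t)$.

**Step 2: a nearby vector with an exact gap.** Put
$$\varphi=(1+J)(1+tJ)^df,\qquad\psi=\mathbf 1_{(-\infty,\beta)}(H)\,Q_k(H)\varphi^N .$$
Then $\operatorname{sp}\varphi\subset\operatorname{sp}f$ and $\|\varphi\|\le(5/4)^{d+1}$. By (13), both $\|Q_k(J)\varphi-\varphi\|$ and $\|\psi-Q_k(H)\varphi^N\|$ are at most $Ce^{-2\gamma k}\|\varphi\|$. Together with (14), this gives, for $n\le N-k$ and large $N$,
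$$|\psi_n-((1+H)g)_n|\le2Ce^{-2\gamma k}(5/4)^{d+1}<\tfrac12e^{-\gamma k}. \tag{15}$$

For large $N$ the matrix $H$ has an eigenvalue below $\beta$, because $\langle Jf,f\rangle<\beta$. If $\psi=0$, replace it by a corresponding eigenvector, so small that the final bound in (15) persists. Applying (1) to $H$, we get
$$S^-(\psi,N)\ge\bar\nu_{N+1}(\beta)\ge\bar\nu_N(\beta).$$

**Step 3: absorbing the error.** For each good $n$, choose $l\in\{n,n+1\}$ with $a_n|g_l|\ge e^{-\gamma k}$. Add
$$\big(\psi_n-((1+H)g)_n\big)/g_l$$
to the $(n,l)$ entry of $1+H$, and call the resulting matrix $A$. Then $(Ag)_n=\psi_n$ for every good $n$.

By (15), the change in row $n$ is at most $a_n/2\le1/8$ in modulus. The matrix $1+H$ has diagonal entries at least $3/4$ and off-diagonal row sums at most $1/2$. So $A$ satisfies the hypotheses of (F1). Changing one entry of a vector changes $S^-$ by at most $2$. Therefore
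$$\bar\nu_N(\beta)\le S^-(\psi,N)\le S^-(Ag,N)+6\epsilon N\le S^-(f,N)+6\epsilon N .$$
Since $\epsilon$ is arbitrary, the bounds of Theorem 2 follow.

**Step 4: the sufficient condition.** Suppose $\mu'>0$ almost everywhere on a compact interval $\Delta$ centred at $E$. The set $\{x\in\Delta:|p_n(x)|>n\}$ has $\mu$-measure at most $n^{-2}$, so its Lebesgue measure tends to zero. The sharp Remez inequality [4] gives $\max_\Delta|p_n|\le e^{o(n)}$. By the Bernstein–Walsh inequality, $\Gamma_E(\rho)$ is at most the maximum on $|z-E|\le\rho$ of the Green function of $\mathbb C\setminus\Delta$. This maximum is $O(\rho)$, so (2) holds. ∎

*Proof of Corollary 3.* By the Erdős–Turán theorem [12], $\nu_N(\cos\xi)/N\to\xi/\pi$. If $\operatorname{sp}f$ has an edge in $(-1,1)$, apply Theorem 2 and let $\beta\downarrow\cos\xi_1$ and $\alpha\uparrow\cos\xi_2$.

Otherwise, either $\operatorname{sp}f$ contains both $\pm1$ and the claim is trivial, or it equals $\{1\}$ or $\{-1\}$. In the last two cases $f$ is a multiple of $(p_n(1))_n$ or of $(p_n(-1))_n$. The first sequence is positive and the second strictly alternates, so the claim holds. ∎

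## 5. Proof of Theorem 4

Write $x_j=f_{2j}$, $y_j=f_{2j+1}$ and $(Bx)_j=x_j+x_{j+1}$. Then
$$J=\begin{pmatrix}-V&B^*\\B&V\end{pmatrix},\qquad V^2\le J^2\le V^2+4 .$$
The form of $J_N$ is negative definite on the even coordinates and positive definite on the odd ones. Hence $\nu_N(0)=\lfloor N/2\rfloor$.

The two-step transfer matrix has determinant $1$ and trace $z^2-V^2-2$. The trace lies in $[-2,2]$ on the spectrum of $J$. Within distance $\rho$ of the spectrum, the spectral radius is therefore $1+O(\sqrt\rho)$. This gives $\Gamma_E(\rho)=O(\sqrt\rho)$.

**The negative spectral subspace.** Put $\Lambda=(V^2+B^*B)^{1/2}$ and $K=-B(V+\Lambda)^{-1}$. Then
$$J(x,Kx)=(-\Lambda x,-K\Lambda x).$$
So the graph of $K$ lies in the spectral subspace $\mathcal X$ of $(-\infty,-V]$. Conversely, if $(x,y)\in\mathcal X$, then $(0,y-Kx)\in\mathcal X$. The form of $J$ is nonnegative at this vector, so the vector is zero. Thus $x\mapsto(x,Kx)$ is an isomorphism of $\ell^2$ onto $\mathcal X$.

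The Stieltjes representation of $z\mapsto(V+\sqrt{V^2+z})^{-1}$ gives
$$K=-\frac1\pi\int_{V^2}^\infty(BB^*+t)^{-1}B\,\frac{\sqrt{t-V^2}}t\,dt .$$
The matrix $BB^*$ is tridiagonal, with diagonal entries $2$ and off-diagonal entries $1$. Define $0<s\le r<1$ by $s+s^{-1}=2+t$ and $r+r^{-1}=2+V^2$. Then
$$\big((BB^*+t)^{-1}\big)_{ij}=(-1)^{i+j}\,\frac{s^{|i-j|}-s^{i+j+2}}{s^{-1}-s}.$$
Since $s\le1/t$, it follows that $|K_{ij}|\le Cr^{|i-j|}$ for all $i,j$. It also follows that
$$K_{ij}=(-1)^{i+j}\int_0^r\big(s^{j-i-1}-s^{i+j+1}\big)\,d\lambda(s)\ne0\qquad(i<j). \tag{16}$$
Here $\lambda$ is the image under $t\mapsto s$ of the measure $\frac{s}{1+s}\frac{\sqrt{t-V^2}}{\pi t}\,dt$. It is finite and has a continuous positive density on $(0,r)$.

**An invertible block.** There is $C_0>1$ such that, for every $m$, the Hankel matrix $\big(\int s^{k+l}d\lambda\big)_{0\le k,l<m}$ has least eigenvalue at least $C_0^{-m}$. Indeed, by Chebyshev's inequality, every real polynomial $P$ satisfies $P^2\le C\int P^2d\lambda$ on a subset of $[r/3,2r/3]$ of measure at least $r/6$. Then (F2) bounds its coefficients.

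Fix $\delta\in(0,1)$ with $C_0^\delta r^{1-\delta}<1$. For large $M$, put $m=\lfloor\delta M\rfloor$. Consider the block of $K$ with rows $i=M-1-k$ and columns $j=M+l$, where $0\le k,l<m$. By (16), up to signs of rows and columns, it is the Hankel matrix plus an error of norm $O(mr^{2M-m})=o(C_0^{-m})$. So it is invertible, and its inverse has norm at most $2C_0^m$.

**Deleting sign changes.** Let $x$ be supported in $[0,j_0]$, and let $M$ be large. For $M-m\le i<M$ we have $|(Kx)_i|\le C_xr^{M-m}$. Using the invertible block, choose $x'$ supported in $[M,M+m-1]$ such that
$$(K(x+x'))_i=r^M>0\qquad(M-m\le i<M).$$
Then $\|x'\|=O(\sqrt m\,C_0^mr^{M-m})$, which tends to $0$ as $M\to\infty$.

Replace $x$ by $x+x'$, and write $y=Kx$. By (16), an arbitrarily small change of $x_M$ makes all of $y_0,\dots,y_{M-1}$ nonzero while keeping the last $m$ of them positive. Finally, for $j_0<j<M$, replace $x_j=0$ by $\eta\operatorname{sgn}y_j$. Take $\eta>0$ so small that the signs of $y_0,\dots,y_{M-1}$ do not change.

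In the resulting $f\in\mathcal X$, the entries $x_j$ and $y_j$ have the same sign for $j_0<j<M$. This sign is positive for $j\ge M-m$. So, for large $M$,
$$S^+(f,2M-1)\le2j_0+2+M-m\le\Big(\frac12-\frac\delta4\Big)(2M-1).$$

Finitely supported $x$ are dense in $\ell^2$. Hence, for every $L$, the set
$$\mathcal U_L=\Big\{f\in\mathcal X:\ S^+(f,N)\le\Big(\frac12-\frac\delta4\Big)N\ \text{ for some }N\ge L\Big\}$$
is dense in $\mathcal X$. It is open, because a sufficiently small perturbation cannot increase $S^+(\cdot,N)$. The residual set $\bigcap_L\mathcal U_L$ has the required property. ∎

## References

1. K. Ammann, G. Teschl, *Relative oscillation theory for Jacobi matrices*, arXiv:0810.5648.
2. R. Band, P. Charron, *Sturm–Hurwitz theorem for quantum graphs*, arXiv:2310.03877.
3. P. Bérard, B. Helffer, *Sturm's theorem on zeros of linear combinations of eigenfunctions*, Expo. Math. 38 (2020), 27–50.
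4. P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.
5. A. Eremenko, D. Novikov, *Oscillation of Fourier integrals with a spectral gap*, J. Math. Pures Appl. 83 (2004), 313–365.
6. F. Gantmacher, M. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.
7. F. Gesztesy, B. Simon, G. Teschl, *Zeros of the Wronskian and renormalized oscillation theory*, Amer. J. Math. 118 (1996), 571–594.
8. R. Ghrist, J. B. van den Berg, R. Vandervorst, *Morse theory on spaces of braids and Lagrangian dynamics*, Invent. Math. 152 (2003), 369–432.
9. D. V. Gorbachev, V. I. Ivanov, S. Yu. Tikhonov, *Chebyshev systems and Sturm oscillation theory for discrete polynomials*, arXiv:2501.02358.
10. F. Jiang, *On a family of one-dimensional oscillation inequalities*, arXiv:2608.04639.
11. M. Mitkovski, A. Poltoratski, *On the determinacy problem for measures*, Invent. Math. 202 (2015), 1241–1267.
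12. H. Stahl, V. Totik, *General Orthogonal Polynomials*, Cambridge University Press, 1992.
13. S. Steinerberger, *Quantitative projections in the Sturm oscillation theorem*, J. Math. Pures Appl. 144 (2020), 1–16.
14. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, American Mathematical Society, 2000.
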